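\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Asymptotics of one-phase solutions]{A conservation law and the asymptotics of solutions to the one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Engelstein, Restrepo and Zhao on non-minimizing solutions of the one-phase Bernoulli problem. The first is convergence at a power rate to a cone that is integrable through rotations. The second classifies the entire solutions asymptotic to a strongly integrable minimizing cone. Both proofs study the function $x\cdot\nabla u-u$. It solves the linearized equation exactly and, by conservation of torque, is orthogonal on every sphere to the generators of rotations. No \L ojasiewicz or epiperimetric inequality is needed, and strict stability is not used.
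\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives new proofs of the two main theorems of Engelstein, Restrepo and Zhao \cite{ERZ} on the one-phase problem
\begin{equation}\label{eq:bern}
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }F(u):=\partial\{u>0\},
\end{equation}
in dimension $d\ge2$. Solutions are taken in the weak sense of Alt and Caffarelli \cite{AC} (Definition \ref{def:weak}) and need not minimize any energy.

By the monotonicity formula of Weiss \cite{W}, the rescalings $u_r(x)=u(rx)/r$ about a free boundary point subconverge to one-homogeneous functions as $r\to0$. For entire solutions the same is true as $r\to\infty$. Both theorems describe $u$ when one such limit is a \emph{regular cone}, that is, a classical solution away from the origin. The spectral hypotheses on the cone are given in Definition \ref{def:int}. We write $A_t=\{1/t<|x|<t\}$.

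\begin{theorem}[{\cite[Theorem 1.1]{ERZ}}]\label{thm:rate}
Let $U$ be a regular cone that is integrable through rotations. There are $\delta_0,C>0$ and $\alpha\in(0,1)$, depending only on $U$, with the following property. Let $u$ be a weak solution in $B_8$ with $\e:=\|u-U\|_{L^2(A_8)}\le\delta_0$.
\begin{enumerate}
\item[(i)] If $u_{r_j}\to U$ in $L^2_{\rm loc}$ for some $r_j\downarrow0$, then $\sup_{A_2}|u_r-U|\le C\e r^{\alpha}$ for $0<r\le1$.
\item[(ii)] If $u$ is a weak solution in $\R^d$ and $u_{r_j}\to U$ in $L^2_{\rm loc}$ for some $r_j\uparrow\infty$, then $\sup_{A_2}|u_r-U|\le C\e r^{-\alpha}$ for $r\ge1$.
\end{enumerate}
\end{theorem}

For minimizers of the Alt--Caffarelli functional $\int|\nabla u|^2+\chi_{\{u>0\}}$, uniqueness of regular blow-ups is due to Engelstein, Spolaor and Velichkov \cite{ESV}. Carducci and Velichkov \cite{CV} recently proved it for all Lipschitz stationary solutions without assuming integrability, and they obtain a power rate in the integrable case. Our method does not reach non-integrable cones.

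The second theorem involves the foliation of De Silva, Jerison and Shahgholian.

\begin{theorem}[{\cite[Theorem 1.1 and \S\S2--3]{DJS}}]\label{thm:fol}
Let $U$ be a minimizing regular cone that is not a half-space solution. There are global minimizers $\underline U\le U\le\overline U$ with analytic free boundaries, and with $\underline U=0<\overline U$ in $B_1$, such that the leaves
\[
U^s(x)=s\overline U(x/s),\qquad U^0=U,\qquad U^{-s}(x)=s\underline U(x/s)\qquad(s>0)
\]
have the following properties. The functions $U^s$ and the sets $\overline{\{U^s>0\}}$ depend continuously on $s\in\R$, locally uniformly in space. If $s<s'$, then $U^s\le U^{s'}$, with strict inequality on $\overline{\{U^s>0\}}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{ERZ}}]\label{thm:rigid}
Let $U$ be a minimizing regular cone with property {\rm(S)}. Let $u$ be a weak solution in $\R^d$ such that $u_{r_j}\to U$ locally uniformly for some $r_j\uparrow\infty$. Then $u$ is a translate of $U$ or of a leaf $U^s$. In particular, this holds when $U$ is a minimizing axially symmetric cone.
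\end{theorem}

In \cite{ERZ} the cone is assumed to be \emph{strongly integrable}, which means (S) together with strict stability. Theorem \ref{thm:rigid} is the analogue of a theorem of Simon and Solomon \cite{SS} on minimal hypersurfaces, and it is the main input to Jeong's regularity theorem \cite{J}. We know of no earlier proof besides that of \cite{ERZ}.

\subsection{Sketch of the proofs and comparison with earlier arguments}

Following Allard and Almgren \cite{AA}, the proof in \cite{ERZ} linearizes the difference $u-U$. The two functions solve equations on different domains. This leads to an analytic continuation across the free boundary, a Moser iteration, a second order expansion of the Weiss energy, and a \L ojasiewicz-type inequality modulo rotations. The proof in \cite{CV} uses a Lyapunov--Schmidt reduction, a \L ojasiewicz inequality and an epiperimetric inequality.

We work instead with
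\[
z=z_u:=x\cdot\nabla u-u,
\]
which solves the linearized equation \emph{at $u$}, on the domain of $u$, with no error term. The only obstruction to its decay is a one-homogeneous mode. Under the integrability assumption such a mode is a rotation, and every weak solution satisfies
\[
\int_{\partial B_r}z\,(Mx\cdot\nabla u)=0\qquad\text{for every skew-symmetric matrix }M .
\]
So the obstruction is absent. One compactness argument then gives the decay of $z$, and integration along rays gives Theorem \ref{thm:rate}.

For Theorem \ref{thm:rigid}, the proof in \cite{ERZ} finds the asymptotic expansion of $u-U$ by repeatedly solving inhomogeneous Robin problems. We need no expansion of $u$. It is enough to find one sequence of large spheres on which $u$ nearly agrees with a leaf, and a second compactness argument for $z$ provides it.

Several ideas are borrowed. Growth estimates for the radial derivative go back to Simon \cite{S}, and the sign of $z$ is used in \cite{DJS}. The orthogonality above is a balancing formula of the kind used by Korevaar, Kusner and Solomon \cite{KKS}. Proving weighted estimates by blow-up is standard in gluing theory; see \cite{PR}. Squeezing a solution between leaves appears in \cite{SS,DJS,ERZ}. What we believe to be new here is the use of the balancing formula to remove the neutral mode of $z$, and the resulting proofs.

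No result of \cite{ERZ} or \cite{CV} is used. We rely on the basic theory of \cite{AC,W}, regularity of flat free boundaries \cite{DS,KN}, Schauder estimates, and the existence and asymptotics of the leaves. We do not use the uniqueness statement of \cite{DJS}.

\subsection{Organization of the paper}
Section \ref{sec:lin} treats the linearized equation and checks (S) for the axially symmetric cones. Section \ref{sec:close} contains the conservation law and the compactness statements. Theorems \ref{thm:rate} and \ref{thm:rigid} are proved in Sections \ref{sec:rate} and \ref{sec:rigid}. The Appendix, which is not needed for either, recovers the variant \cite[Theorem 4.1]{ERZ}.

\section{The linearized operator}\label{sec:lin}

\begin{definition}
A function $u\ge0$ is a \emph{classical solution} in an open set if, in that set, $\{u>0\}$ is a smooth domain lying on one side of its boundary, $u$ is smooth up to this boundary, and \eqref{eq:bern} holds. A \emph{regular cone} is a nonzero one-homogeneous function $U$ that is a classical solution in $\R^d\setminus\{0\}$. We write $\Omega=\{U>0\}$ and $\Sigma=\Omega\cap\Sp$.
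\end{definition}

For a classical solution put $\nu=\nabla u$ and $H=-u_{\nu\nu}$ on $F(u)$. A \emph{Jacobi field} of $u$ is a function $w\in C^2(\overline{\{u>0\}})$ with
\begin{equation}\label{eq:jac}
\Delta w=0\ \text{ in }\{u>0\},\qquad \partial_\nu w+Hw=0\ \text{ on }F(u).
\end{equation}
Suprema of such functions are always taken over points of $\overline{\{u>0\}}$. Differentiating $|\nabla u|^2=1$ along $F(u)$ gives $D^2u\,\nu=-H\nu$. It follows that
\[
z=x\cdot\nabla u-u,\qquad p\cdot\nabla u\ \ (p\in\R^d),\qquad Mx\cdot\nabla u\ \ (M^T=-M)
\]
are Jacobi fields. For instance, $\partial_\nu z=x\cdot D^2u\,\nu=-Hx\cdot\nu=-Hz$ on $F(u)$.

Let $U$ be a regular cone. Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $L^2(\Sigma)$ with
\[
-\Delta_{\Sp}\phi_j=\lambda_j\phi_j\ \text{ in }\Sigma,\qquad \partial_\nu\phi_j+H\phi_j=0\ \text{ on }\partial\Sigma,\qquad \lambda_1\le\lambda_2\le\dots\to\infty .
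\]
The translations $p\cdot\nabla U$ have eigenvalue $0$, and the rotations $Mx\cdot\nabla U$ have eigenvalue $d-1$. If $w$ is a Jacobi field of $U$ on an annulus, Green's formula shows that $w_j(r)=\int_\Sigma w(r\,\cdot)\phi_j$ solves
\begin{equation}\label{eq:euler}
r^2w_j''+(d-1)rw_j'=\lambda_jw_j .
\end{equation}
The solutions are spanned by the powers $r^\gamma$ with $\gamma(\gamma+d-2)=\lambda_j$, together with $r^\gamma\log r$ if the root is double. Non-real and double roots have real part $(2-d)/2\le0$.

\begin{definition}\label{def:int}
The cone $U$ is \emph{integrable through rotations} if every one-homogeneous Jacobi field of $U$ has the form $Mx\cdot\nabla U$ with $M$ skew-symmetric. It has \emph{property} (S) if, in addition, every eigenfunction with eigenvalue in $(\lambda_1,d-1)$ has the form $p\cdot\nabla U$.
\end{definition}

If $U$ is as in Theorem \ref{thm:fol}, we also use the following facts from \cite[\S1.2 and Theorem 1.1(iii)]{DJS}, where the exponents carry the opposite sign. The link $\Sigma$ is connected, $\lambda_1$ is simple, and $\phi_1>0$ on $\overline\Sigma$. The roots $\gamma_-\le\gamma_+$ belonging to $\lambda_1$ are real and lie in $(2-d,0)$. For $V=\overline U$ or $V=\underline U$,
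\begin{equation}\label{eq:leaf}
V=U+f(|x|)\big(\phi_1(x/|x|)+o(1)\big)\quad\text{in }\Omega\cap\{V>0\},\text{ as }|x|\to\infty .
\end{equation}
Here $f(r)=cr^\gamma$ or $f(r)=cr^\gamma\log r$, with $\gamma\in\{\gamma_-,\gamma_+\}$. The constant $c$ is positive for $\overline U$ and negative for $\underline U$.

\begin{lemma}\label{lem:liou}
Let $w$ be a Jacobi field of a regular cone $U$.
\begin{enumerate}
\item[(a)] If $w$ is defined on an annulus and vanishes on a smaller concentric one, then $w\equiv0$.
\item[(b)] If $U$ is integrable through rotations, there is $\alpha=\alpha(U)\in(0,1)$ such that the bound $|w|\le C(|x|^{1-\alpha}+|x|^{1+\alpha})$ on all of $\Omega$ implies $w=Mx\cdot\nabla U$ for some skew-symmetric $M$.
\item[(c)] Let $U$ be as in Theorem \ref{thm:fol}, with property {\rm(S)}, and let $2-d<\beta<0<\sigma<1$. If $|w|\le C(|x|^\beta+|x|^\sigma)$ on all of $\Omega$, then $w=p\cdot\nabla U+g(|x|)\phi_1$, where $p\in\R^d$ and $g$ solves \eqref{eq:euler} with $j=1$.
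\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is uniqueness for \eqref{eq:euler}. A solution of \eqref{eq:euler} that is bounded by $C(r^\beta+r^\sigma)$ on $(0,\infty)$, with $\beta\le\sigma$, involves only roots with real part in $[\beta,\sigma]$.

For (b), the real parts of all the roots form a discrete set. Choose $\alpha$ so that no root other than $1$ has real part in $[1-\alpha,1+\alpha]$. Then $w$ is one-homogeneous.

For (c), an eigenvalue $\lambda_j\ge d-1$ has one root $\ge1$ and one root $\le1-d$, so $w_j=0$. The eigenvalue $0$ has roots $0$ and $2-d$, so the corresponding $w_j$ are constant.
\end{proof}

\subsection{The spectrum of the axially symmetric cones}
Let $d\ge3$ and write $x=r(\omega\cos\theta,\sin\theta)$ with $\omega\in\mathbb S^{d-2}$. The axially symmetric cone of \cite{AC,DJ} is $U=rh(\theta)$ on a band $|\theta|<\theta_0$. Here $h>0$ is even, vanishes at $\pm\theta_0$, and solves $-Lh=(d-1)h$, where $Lg=(\cos^{d-2}\theta\,g')'/\cos^{d-2}\theta$. The following argument is a shortened form of the one in \cite[Theorem 2.9]{ERZ}.

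\begin{proposition}\label{prop:axi}
The axially symmetric cone has property {\rm(S)}.
\end{proposition}

\begin{proof}
There is a basis of eigenfunctions $g(\theta)Y(\omega)$, where $Y$ is a spherical harmonic of degree $\ell$ and $-Lg+\ell(\ell+d-3)g/\cos^2\theta=\lambda g$ with Robin conditions at $\pm\theta_0$. For each $\ell$ this problem has simple eigenvalues $\lambda_{\ell,0}<\lambda_{\ell,1}<\cdots$, and the $k$-th eigenfunction has $k$ zeros.

Let $\ell=1$. For $i<d$ we have $x_i\partial_dU-x_d\partial_iU=rh'(\theta)\omega_i$. The function $h'$ has exactly one zero, because $\cos^{d-2}\theta\,h'$ is strictly decreasing. So $\lambda_{1,1}=d-1$. The translations $\partial_iU$, $i<d$, also have $\ell=1$, which forces $\lambda_{1,0}=0$.

For $\ell\ge2$, comparing Rayleigh quotients gives $\lambda_{\ell,0}\ge\lambda_{1,0}+2(d-1)-(d-2)=d$.

Let $\ell=0$. Since $h$ has no interior zero, Sturm's comparison theorem gives $\lambda_{0,2}>d-1$. The translation $\partial_dU$ has $\ell=0$ and is odd in $\theta$, so it is the eigenfunction of $\lambda_{0,1}$. The remaining eigenvalue $\lambda_{0,0}$ is $\lambda_1$.
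\end{proof}

\section{Weak solutions close to a regular cone}\label{sec:close}

\begin{definition}\label{def:weak}
A \emph{weak solution} in an open set $D$ is a function $0\le u\in C(D)\cap H^1_{\rm loc}(D)$ such that $\{u>0\}$ has locally finite perimeter and $\Delta u=\mathcal H^{d-1}|_{\partial^*\{u>0\}}$. We also require constants $c_1,c_2>0$ such that the mean of $u$ over $\partial B_r(x_0)$ lies in $[c_1r,c_2r]$ whenever $x_0\in F(u)$ and $B_r(x_0)\subset D$.
\end{definition}

These are the non-degenerate weak solutions of \cite{ERZ}. None of our constants will depend on $c_1$ or $c_2$. Global minimizers are weak solutions, and we use two further facts from \cite{AC}.
\begin{enumerate}
\item[(W1)] A weak solution is locally Lipschitz. It is classical near each point of $\partial^*\{u>0\}$, and the rest of $F(u)$ is $\mathcal H^{d-1}$-null \cite[Theorem 4.3, Lemma 5.3, \S8]{AC}.
\item[(W2)] $\limsup|\nabla u(x)|\le1$ as $x\in\{u>0\}$ tends to a point of $F(u)$ \cite[Theorem 6.3]{AC}.
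\end{enumerate}
By (W1), the tensor $(|\nabla u|^2+\chi_{\{u>0\}})I-2\nabla u\otimes\nabla u$ is locally bounded, and it is divergence free outside a closed $\mathcal H^{d-1}$-null set. Such a set can be removed with cutoff functions whose gradients are small in $L^1$. Hence, as in \cite[Theorem 5.1]{W},
\begin{equation}\label{eq:stat}
\int(|\nabla u|^2+\chi_{\{u>0\}})\dv\xi-2\nabla u\cdot D\xi\,\nabla u=0\qquad\text{for all }\xi\in C_c^1(D;\R^d).
\end{equation}
Let $u$ be a weak solution in $B_R$. By \cite[Theorem 3.1]{W}, the Weiss energy
\[
W(u,r)=r^{-d}\int_{B_r}(|\nabla u|^2+\chi_{\{u>0\}})-r^{-d-1}\int_{\partial B_r}u^2
\]
satisfies
\begin{equation}\label{eq:weiss}
W(u,r)-W(u,s)=2\int_{B_r\setminus B_s}|x|^{-d-2}z^2\qquad(0<s<r<R).
\end{equation}
Put $z_r(x)=z(rx)/r$, so that $r\partial_ru_r=z_r$. Testing \eqref{eq:stat} with radial fields and using $\Delta u^2=2|\nabla u|^2$ gives, for a.e.\ $r$,
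\begin{equation}\label{eq:poho}
W(u,r)=\frac1d\int_{\Sp}|\nabla_{\Sp}u_r|^2+\chi_{\{u_r>0\}}-(d-1)u_r^2-z_r^2 .
\end{equation}
Testing with rotations instead gives the identity on which the paper rests.

\begin{lemma}[Conservation of torque]\label{lem:torque}
If $u$ is a weak solution in $B_R$ and $M$ is skew-symmetric, then $\int_{\partial B_r}z\,(Mx\cdot\nabla u)=0$ for a.e.\ $r<R$.
\end{lemma}

\begin{proof}
Take $\xi=\psi(|x|)Mx$ in \eqref{eq:stat}, where $\psi'\in C_c^\infty(0,R)$ is arbitrary and $\psi(R)=0$. Since $\dv\xi=0$ and $\nabla u\cdot M\nabla u=0$, we get $\int_{\partial B_r}(x\cdot\nabla u)(Mx\cdot\nabla u)=0$ for a.e.\ $r$. Also $\int_{\partial B_r}u\,(Mx\cdot\nabla u)=0$, since $\int_{\partial B_r}u^2(e^{tM}x)$ does not depend on $t$.
\end{proof}

The next two lemmas are standard in substance; compare \cite[\S\S8--9]{KW}, \cite[\S2]{CV} and \cite[\S3]{ERZ}. We include proofs.

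\begin{lemma}\label{lem:visc}
Let $u$ be a weak solution and $x_0\in F(u)$.
\begin{enumerate}
\item[(a)] $u(x)\le(1+o(1))|x-x_0|$ as $x\to x_0$.
\item[(b)] If $x_0$ lies on the boundary of a ball contained in $\{u=0\}$, with outer normal $\nu$ at $x_0$, then $u(x)=((x-x_0)\cdot\nu)_++o(|x-x_0|)$.
\end{enumerate}
In particular, $u$ is a viscosity solution of \eqref{eq:bern}.
\end{lemma}

\begin{proof}
Part (a) follows from (W2). For (b), let $u_0$ be any blow-up of $u$ at $x_0$. It is nonzero by Definition \ref{def:weak} and one-homogeneous by \eqref{eq:weiss}. It is harmonic where positive, and it vanishes on $\{x\cdot\nu\le0\}$. Its trace on $\Sp$ therefore has Rayleigh quotient $d-1$, which is the first Dirichlet eigenvalue of the hemisphere. So $u_0=\mu(x\cdot\nu)_+$ with $\mu>0$. The gradients and positivity sets of the rescalings converge off the hyperplane $\{x\cdot\nu=0\}$, so \eqref{eq:stat} passes to the limit. This forces $\mu=1$.
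\end{proof}

\begin{lemma}\label{lem:conv}
Let $U$ be a regular cone, and let $O$ be a connected open set that meets $\Omega$ and in which $U$ is classical. If weak solutions $u_k$ converge to $U$ in $L^2_{\rm loc}(O)$, then they converge \emph{smoothly}. That is, on compact subsets of $O$, $u_k$ is classical for large $k$, and there are diffeomorphisms $\Phi_k\to{\rm id}$ in $C^\infty$ that carry $\Omega$ to $\{u_k>0\}$, with $u_k\circ\Phi_k\to U$ in $C^\infty(\overline\Omega)$.

If moreover $O=A_t$ and the $u_k$ are weak solutions in $B_t$, then $W(u_k,r)\to W(U,1)$ for $1/t<r<t$.
\end{lemma}

\begin{proof}
Being subharmonic, the $u_k$ are locally uniformly bounded. If $B_\rho(x)\subset\{u_k>0\}$ touches $F(u_k)$, then Harnack's inequality, the Hopf barrier and Lemma \ref{lem:visc}(a) give $u_k(x)\le C(d)\rho$. Interior gradient estimates now give a locally uniform Lipschitz bound, so $u_k\to U$ locally uniformly. Since $\Delta u_k^2=2|\nabla u_k|^2$, and likewise for $U$, we also have $\nabla u_k\to\nabla U$ in $L^2_{\rm loc}$.

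Let $\chi$ be a weak-$*$ limit of $\chi_{\{u_k>0\}}$. Pass to the limit in \eqref{eq:stat} and subtract the same identity for $U$. This shows that $\chi-\chi_\Omega$ is constant in $O$. It vanishes in $\Omega$, so $\chi_{\{u_k>0\}}\to\chi_\Omega$ in $L^1_{\rm loc}$. The claim on $W$ now follows from \eqref{eq:poho} and monotonicity.

Suppose that points $x_k\in F(u_k)$ converge to a point of $O\setminus\overline\Omega$. The reduced boundary is dense in $F(u_k)$ by the strong maximum principle, so we may assume that $u_k$ is classical near $x_k$. The Weiss energy centered at $x_k$ is then at least $|B_1|/2$ at every radius. But at a small fixed radius its upper limit as $k\to\infty$ is at most $0$. This contradiction, and the convergence of $\chi_{\{u_k>0\}}$, show that $u_k$ eventually vanishes on each compact subset of $O\setminus\overline\Omega$.

Given $\bar\e>0$ and $y\in\partial\Omega\cap O$, we therefore have, for small $\rho$ and large $k$,
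\[
((x-y)\cdot\nu(y)-\bar\e\rho)_+\le u_k(x)\le((x-y)\cdot\nu(y)+\bar\e\rho)_+\quad\text{in }B_\rho(y).
\]
For a dimensional $\bar\e$, a viscosity solution with this property has a $C^{1,\alpha}$ graph as its free boundary in a smaller ball, with universal bounds \cite{DS}. Uniform bounds of every order follow from \cite{KN} and Schauder theory.
\end{proof}

By Lemma \ref{lem:conv} there is $\delta_1=\delta_1(U)>0$ such that every weak solution with $\|u-U\|_{L^2(A_4)}\le\delta_1$ is classical near $\overline{A_3}$, with bounds depending only on $U$. The Schauder estimates for the Robin problem \eqref{eq:jac} \cite[\S6.7]{GT} have two consequences.
\begin{enumerate}
\item[(J1)] A Jacobi field $w$ of such a $u$ satisfies $\rho\sup_{B_{\rho/2}(x_0)}|\nabla w|\le C\sup_{B_\rho(x_0)}|w|$ whenever $B_\rho(x_0)\subset A_3$.
\item[(J2)] Let $u_k\to U$ smoothly on an annulus, and let $w_k$ be locally uniformly bounded Jacobi fields of $u_k$. Then, along a subsequence, $w_k\circ\Phi_k$ converges in $C^2_{\rm loc}$, up to $\partial\Omega$, to a Jacobi field $w$ of $U$. We write $w_k\to w$.
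\end{enumerate}

\begin{lemma}\label{lem:sup}
If $u$ is a weak solution in $A_4$ and $\|u-U\|_{L^2(A_4)}\le\delta_1$, then
\[
\sup_{A_2}|z|\le C\min\big\{\|z\|_{L^2(A_3)},\ \|u-U\|_{L^2(A_3)}\big\}.
\]
\end{lemma}

\begin{proof}
Let $x_0$ maximize $\dist(x,\partial A_3)^{1+d/2}|z(x)|$ over $\overline{\{u>0\}}\cap\overline{A_3}$, and put $\rho=\dist(x_0,\partial A_3)$. We may assume that the maximum is positive. Then $|z|\le C|z(x_0)|$ in $B_{\rho/2}(x_0)$. By (J1), there is a ball $B\subset\{u>0\}\cap A_3$ of radius $c\rho$ on which $z/z(x_0)\ge1/2$.

Choose $0\le\zeta\in C_c^\infty(B)$ with $\int\zeta=1$ and $\|\zeta\|_{H^1}\le C\rho^{-1-d/2}$. Since $U$ is Lipschitz and $x\cdot\nabla U=U$ a.e.,
\[
\tfrac12|z(x_0)|\le\Big|\int z\zeta\Big|=\Big|\int(u-U)\big(\dv(x\zeta)+\zeta\big)\Big| .
\]
The Cauchy--Schwarz inequality, applied to either integral, bounds $\rho^{1+d/2}|z(x_0)|$ as required.
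\end{proof}

\section{Convergence at a power rate: Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Let $U$ be integrable through rotations, and take $\alpha$ from Lemma \ref{lem:liou}(b). Set
\[
D(r)=\|u_r-U\|_{L^2(A_4)},\qquad m(r)=r^{-1}\sup_{\partial B_r}|z|,\qquad e(r)=\sup_{[r/2,\,2r]}m .
\]

\begin{proposition}\label{prop:neck}
There are $\delta\in(0,\delta_1]$ and $C$, depending only on $U$, such that if $u$ is a weak solution in $B_{4b}$ and $D\le\delta$ on $[a,b]$, where $0<a\le b$, then
\[
m(r)\le C\Big(e(a)\,(a/r)^\alpha+e(b)\,(r/b)^\alpha\Big)\qquad\text{for }a\le r\le b .
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are solutions $u_k$ with $D_k\le1/k$ on $[a_k,b_k]$, and weights
\[
\omega_k(r)=E_k(a_k/r)^\alpha+E_k'(r/b_k)^\alpha,\qquad E_k>e_k(a_k),\quad E_k'>e_k(b_k),
\]
such that the maximum $L_k$ of $|z_k(x)|/(|x|\,\omega_k(|x|))$ over $a_k/2\le|x|\le2b_k$ tends to infinity. Here $z_k=z_{u_k}$. This quotient is at most $2$ on the two end annuli $a_k/2\le|x|\le2a_k$ and $b_k/2\le|x|\le2b_k$. So the maximum is attained at a point $x_k$ between them. Rescale so that $|x_k|=1$, and put $w_k=z_k/z_k(x_k)$. Then
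\[
|w_k(x)|\le|x|\,\frac{\omega_k(|x|)}{\omega_k(1)}\le|x|^{1-\alpha}+|x|^{1+\alpha}\qquad\text{for }a_k/2\le|x|\le2b_k .
\]
On the end annuli the same bound holds with the extra factor $2/L_k$.

Along a subsequence, $a_k\to a\in[0,1/2]$ and $b_k\to b\in[2,\infty]$. By Lemma \ref{lem:conv} and (J2), $w_k\to w$ on $a/2<|x|<2b$, where $w$ is a Jacobi field of $U$. Since $w_k(x_k)=1$, we have $w\not\equiv0$.

If $a>0$ or $b<\infty$, then $w$ vanishes on an end annulus, contrary to Lemma \ref{lem:liou}(a). So $w$ is defined on all of $\Omega$, and Lemma \ref{lem:liou}(b) gives $w=Mx\cdot\nabla U$. Now Lemma \ref{lem:torque} yields
\[
0=\int_{A_2}w_k\,(Mx\cdot\nabla u_k)\longrightarrow\int_{A_2\cap\Omega}w^2>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $I=(0,1]$ in case (i) and $I=[1,\infty)$ in case (ii).

\smallskip
\noindent\emph{Step 1: $D\le\delta$ on $I$.} By Lemma \ref{lem:conv}, $W(u,r_j)\to W(U,1)$. By the same lemma, $W(u,1/4)$ and $W(u,4)$ are arbitrarily close to $W(U,1)$ if $\delta_0$ is small. Given $\eta>0$, we can therefore choose $\delta_0=\delta_0(\eta,U)\le\eta$ so that \eqref{eq:weiss} gives
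\begin{equation}\label{eq:eta}
\|z_r\|_{L^2(A_4)}\le\eta\qquad\text{for all }r\in I .
\end{equation}
Let $[a,b]\subset I$ be an interval with one endpoint equal to $1$, on which $D\le\delta$. By Lemma \ref{lem:sup}, $e\le C\eta$ on $[a,b]$. For $4a\le t\le b/4$, Proposition \ref{prop:neck} then gives
\[
\|z_t\|_{L^2(A_4)}\le C\eta\big((a/t)^\alpha+(t/b)^\alpha\big).
\]
For the other $t\in[a,b]$ this bound follows from \eqref{eq:eta}. Since $t\partial_tu_t=z_t$,
\[
D(r)\le D(1)+\int_a^b\|z_t\|_{L^2(A_4)}\frac{dt}t\le C\eta\qquad\text{for }r\in[a,b],
\]
with $C$ independent of $a$ and $b$. Fix $\eta$ so that $C\eta<\delta$. By continuity of $D$, the bounds $D\le C\eta<\delta$ and $e\le C\eta$ hold on all of $I$.

\smallskip
\noindent\emph{Step 2: the rate.} Lemma \ref{lem:sup} also gives $e(1)\le C\e$. In Proposition \ref{prop:neck}, take $b=1$ and let $a\to0$ in case (i). Take $a=1$ and let $b\to\infty$ in case (ii). Since $e$ is bounded on $I$, we obtain respectively
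\begin{equation}\label{eq:zdecay}
m(r)\le C\e r^\alpha\quad(0<r\le2),\qquad\qquad m(r)\le C\e r^{-\alpha}\quad(r\ge1/2).
\end{equation}
For $x\in A_2$ the locally Lipschitz function $t\mapsto u_t(x)$ satisfies $|\partial_tu_t(x)|\le2m(t|x|)/t$ a.e. Integrate from $r$ to $r_j$ and let $j\to\infty$.
\end{proof}

\section{Classification of entire solutions: Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

If $U$ is a half-space solution, Lemma \ref{lem:conv} with $O=B_2$ shows that $\{u>0\}\cap B_{r_j}$ is connected and that $|D^2u|\le C/r_j$ there. So $u$ is a translate of $U$. From now on $U$ is not a half-space solution, and the origin is its only singular point. In particular, $U$ is not invariant under any nonzero translation.

We begin with a comparison principle. The translation used at the end of its proof is taken from \cite[\S2]{DJS}.

\begin{lemma}\label{lem:comp}
Let $u$ be a weak solution in $\R^d$, let $B$ be a ball, and let $b\in\R$. If $u\le U^b$ near $\partial B$, then $u\le U^b$ in $B$. If $u\ge U^b$ near $\partial B$, then $u\ge U^b$ in $B$.
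\end{lemma}

\begin{proof}
For large $s$ we have $U^{-s}\le u\le U^s$ in $\overline B$. Move $s$ toward $b$, starting from $+\infty$ in the first case and from $-\infty$ in the second, as long as $u$ and $U^s$ stay ordered in $\overline B$. Suppose that this stops at some $s\ne b$. Denote the two functions $u,U^s$ by $v\le v'$. By Theorem \ref{thm:fol},
\begin{equation}\label{eq:strict}
v<v'\quad\text{on }\overline{\{v>0\}},\text{ near }\partial B .
\end{equation}
Since $s$ cannot be moved further, $v(x_0)=v'(x_0)$ at some $x_0\in B\cap\overline{\{v>0\}}$.

In $B\cap\{U^s>0\}$ the function $v'-v\ge0$ is superharmonic. Every component of this set reaches $\partial B$, by the maximum principle for $U^s$. Hence $v'>v$ throughout this set, and $x_0\in F(u)\cap F(U^s)$. If $U^s$ is classical near $x_0$, Hopf's lemma gives $(v'-v)(x_0+t\nu)\ge ct$ for small $t>0$. This contradicts Lemma \ref{lem:visc}(b) in the first case and Lemma \ref{lem:visc}(a) in the second.

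The only remaining possibility is $s=0$ and $x_0=0$. It does not arise when $b=0$, so the lemma is proved for $b=0$. For general $b$, \eqref{eq:strict} shows that $u$ and $U(\cdot+y)$ are ordered in the same way near $\partial B$ for all small $y$. By the case $b=0$, applied to $u(\cdot-y)$, they are ordered in $B$. In the first case take $y\notin\overline\Omega$, so that $u=0$ near the origin. In the second take $y\in\Omega$, so that $u(0)>0$. Either conclusion contradicts $0\in F(u)$.
\end{proof}

To compare solutions with different positivity sets, we put
\[
\hat v=v-\dist(\cdot,\{v>0\}),\qquad\text{so that }v=\hat v_+ .
\]
Fix a thin conical neighborhood $N$ of $\overline\Omega\setminus\{0\}$. Let $v$ be an entire weak solution with $v_r\to U$ as $r\to\infty$, and with $\|v_r-U\|_{L^2(A_4)}$ small enough for all $r\ge1/2$. By Lemma \ref{lem:conv}, $v$ vanishes outside $N\cup B_1$, and every $x\in N\setminus B_1$ has a unique nearest point $\pi(x)$ in $\overline{\{v>0\}}$. Moreover $\hat v$ is $C^1$ on $N\setminus B_1$, with $\nabla\hat v=\nabla v\circ\pi$, and $\hat v_r\to\hat U$ in $C^1_{\rm loc}(N)$.

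If $x=\pi(x)-\tau\nu$ with $\tau>0$, then $x\cdot\nabla\hat v-\hat v=x\cdot\nu+\tau=\pi(x)\cdot\nu$. So $x\cdot\nabla\hat v-\hat v=z_v\circ\pi$ on all of $N\setminus B_1$. Integrating along rays gives
\begin{equation}\label{eq:ray}
\hat v(x)=\hat U(x)-\int_1^\infty z_v(\pi(\lambda x))\,\frac{d\lambda}{\lambda^2}\qquad\text{for }x\in N\setminus B_1 .
\end{equation}

Let $\phi$ be a positive, continuous, zero-homogeneous extension of $\phi_1$ to $\R^d\setminus\{0\}$. We claim that \eqref{eq:leaf} can be written as
\begin{equation}\label{eq:leaf2}
V_t=\Big(\hat U+\frac{f(t)}t\big(|x|^\gamma\phi+o(1)\big)\Big)_+\quad\text{as }t\to\infty,\text{ locally uniformly in }\R^d\setminus\{0\}.
\end{equation}
Outside $N$ both sides vanish for large $t$. In $N$, put $\kappa=f(t)/t$ and $\tau=\dist(x,\Omega\cap\{V_t>0\})$. By \eqref{eq:leaf}, $\hat V_t-\hat U=\kappa(|x|^\gamma\phi+o(1))$ where $\tau=0$. Since $\nabla(\hat V_t-\hat U)\to0$, this persists where $\tau\le K|\kappa|$, for any fixed $K$. Where $\tau>K|\kappa|$, one of $\hat V_t,\hat U$ equals $-\tau$, and they differ by at most $C|\kappa|+\tau/2$. For large $K$, both sides of \eqref{eq:leaf2} then vanish there. This proves the claim.

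\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Apply Theorem \ref{thm:rate}(ii) and \eqref{eq:zdecay} to $u_{r_j}$ for one large $j$. We find that $u_r\to U$ locally uniformly as $r\to\infty$, and that $|z|\le C|x|^{1-\alpha}$ for large $|x|$. In this proof, constants may depend on $u$. Fix $\beta\in(2-d,\gamma_-)$ and $\sigma\in(1-\alpha,1)$. For $r\ge R_0$, with $R_0$ large, define
\[
q(r)=\min_{p\in\R^d}\ \sup_{r/2\le|x|\le2r}|z-p\cdot\nabla u|,
\]
and let $p(r)$ attain the minimum. The point of this definition is that the function $z_v$ of $v=u(p+\cdot)$ is $(z-p\cdot\nabla u)(p+\cdot)$. The derivatives $\partial_iU$ are linearly independent, so $|p|\le C\sup_{\partial B_r}|p\cdot\nabla u|$ for $r\ge R_0$. Hence
\begin{equation}\label{eq:pq}
q(r)+|p(r)|\le Cr^{1-\alpha},\qquad|p(r)-p(r')|\le C\big(q(r)+q(r')\big)\quad\text{for }r\le r'\le2r .
\end{equation}

\smallskip
\noindent\emph{Step 1: if $q(r)=O(r^\beta)$, then $u$ is a translate of $U$.} Summing \eqref{eq:pq} over dyadic scales gives $p(r)=p+O(r^\beta)$ for some $p$. After translating $u$, we have $z=O(|x|^\beta)$. By \eqref{eq:ray}, $u=(\hat U+O(|x|^\beta))_+$ for large $|x|$. Since $\beta<\gamma_-$, \eqref{eq:leaf2} shows that $U^{-s}\le u\le U^s$ near infinity for each $s>0$. By Lemma \ref{lem:comp} this holds everywhere. Letting $s\to0$ gives $u=U$.

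\smallskip
From now on, $q(r)r^{-\beta}$ is unbounded.

\smallskip
\noindent\emph{Step 2: choice of scales and centers.} The numbers
\[
Q_j=\sup_{r\ge R_0}\frac{q(r)}{r^\beta+r^\sigma/j}
\]
are finite by \eqref{eq:pq}, and they tend to infinity. Choose $R_j$ at which the quotient is at least $Q_j/2$. Then $R_j\to\infty$, and
\[
q(\lambda R_j)\le2q(R_j)(\lambda^\beta+\lambda^\sigma)\qquad\text{for }\lambda\ge R_0/R_j .
\]
Since $\beta<0<\sigma$, dyadic summation in \eqref{eq:pq} gives the same bound, up to a constant, for $|p(\lambda R_j)-p(R_j)|$. So the Jacobi fields
\[
w_j(x)=q(R_j)^{-1}\big(z-p(R_j)\cdot\nabla u\big)(R_jx)
\]
of $u_{R_j}$ satisfy $|w_j|\le C(|x|^\beta+|x|^\sigma)$ for $|x|\ge R_0/R_j$. By (J2) and Lemma \ref{lem:liou}(c), a subsequence converges to $p_*\cdot\nabla U+g(|x|)\phi_1$. By the definition of $q$, we have $\sup_{\overline{A_2}}|w_j-p_*\cdot\nabla u_{R_j}|\ge1$. Hence $g\not\equiv0$.

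Now set
\[
p_j=p(R_j)+q(R_j)p_*=o(R_j),\qquad\e_j=q(R_j)/R_j\to0,\qquad v_j(x)=u(p_j+R_jx)/R_j .
\]
Then $z_{v_j}/\e_j\to g\phi_1$, and $|z_{v_j}|\le C\e_j|x|^\sigma$ for $|x|\ge1/2$. Also $(v_j)_r\to U$ on $A_4$ as $j\to\infty$, uniformly in $r\ge1/2$. Since $\sigma<1$, dominated convergence in \eqref{eq:ray} gives
\begin{equation}\label{eq:vj}
v_j=\Big(\hat U+\e_j\big(G(|x|)\phi+o(1)\big)\Big)_+,\qquad G(r)=-r\int_r^\infty g(t)\frac{dt}{t^2},
\end{equation}
locally uniformly in $|x|>1$. As $rG'-G=g$, and $g$ is a nonzero solution of \eqref{eq:euler}, we can fix $\rho>1$ with $G(\rho)\ne0$.

\smallskip
\noindent\emph{Step 3: squeezing between leaves.} Let $V=\overline U$ if $G(\rho)>0$, and $V=\underline U$ otherwise. Choose $t_j\to\infty$ with $\rho^\gamma f(t_j)/t_j=\e_jG(\rho)$. Fix $\theta>1$. By \eqref{eq:leaf2},
\[
V_{\theta^{\pm1}t_j}=\Big(\hat U+\e_j\big(\theta^{\pm(\gamma-1)}G(\rho)\,(|x|/\rho)^\gamma\phi+o(1)\big)\Big)_+ .
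\]
Comparing with \eqref{eq:vj}, we see that for large $j$ the solution $v_j$ lies between these two leaves near $\partial B_\rho$. By Lemma \ref{lem:comp} it lies between them in $B_\rho$. Let $s_j=\pm R_j/t_j$, with the sign of $G(\rho)$. Undoing the scaling, for every $\theta>1$ and all large $j$,
\begin{equation}\label{eq:squeeze}
u(p_j+\cdot)\ \text{ lies between }\ U^{s_j/\theta}\ \text{ and }\ U^{\theta s_j}\ \text{ in }B_{R_j}.
\end{equation}

Put $\ell_j=|p_j|+|s_j|=o(R_j)$. Suppose that $\ell_j\to\infty$ along a subsequence. Rescale \eqref{eq:squeeze} by $\ell_j$, let $j\to\infty$, and then let $\theta\to1$. We obtain $U(p+\cdot)=U^s$ with $|p|+|s|=1$. This is impossible: the left side is singular at $-p$, while the right side is singular only if $s=0$, and then only at the origin.

So $(p_j,s_j)$ is bounded, and a subsequence converges to some $(p,s)$. Letting $j\to\infty$ and $\theta\to1$ in \eqref{eq:squeeze} gives $u(p+\cdot)=U^s$. The last assertion of the theorem follows from Proposition \ref{prop:axi}.
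\end{proof}

\section{Appendix}

In \cite[Theorem 4.1]{ERZ}, the sequence $r_j$ is replaced by an inequality between densities. That version follows from Section \ref{sec:rate} and the classical fact that such cones are isolated up to rotation.

\begin{corollary}
In Theorem \ref{thm:rate}, replace the existence of $r_j$ by $\lim_{r\to0}W(u,r)\ge W(U,1)$ in {\rm(i)}, and by $\lim_{r\to\infty}W(u,r)\le W(U,1)$ in {\rm(ii)}. Then, for a smaller $\delta_0$, the conclusions hold with $U$ replaced by $U(R\,\cdot)$ for some $R\in O(d)$.
\end{corollary}

\begin{proof}
These inequalities suffice for \eqref{eq:eta}, and hence for \eqref{eq:zdecay}. So $u_r$ converges at the stated rate to a one-homogeneous function. Since $D\le C\eta$ on $I$, the limit is a regular cone that is as close to $U$ as we wish. It remains to show that all regular cones near $U$ are rotations of $U$.

Suppose that regular cones $U_k$ converge to $U$ and that none is a rotation of $U$. Rotate $U_k$ so as to minimize $\|U_k-U\|_{L^2(\Sp)}$. Then $U_k-U$ is orthogonal on $\Sp$ to every $Mx\cdot\nabla U$. Put $\e_k=\max_{\Sp}|U_k-U|>0$. Along a subsequence, $(U_k-U)/\e_k$ converges locally uniformly in $\Omega$ to a one-homogeneous harmonic function $w$. By bounded convergence, $w$ is orthogonal to all rotations.

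Near a point of $\partial\Sigma$ where $\nu=e_d$, define the hodograph transforms \cite{KN} by $U_k(y',\psi_k(y))=y_d=U(y',\psi(y))$ for $y_d\ge0$. They solve the same quasilinear elliptic equation with the same oblique boundary condition, and $\psi_k\to\psi$ smoothly by Lemma \ref{lem:conv}. Since $\partial_dU_k$ and $\partial_dU$ are close to $1$, the suprema of $|\psi_k-\psi|$ and $|U_k-U|$ on corresponding neighborhoods control each other.

Thus $(\psi_k-\psi)/\e_k$ is a bounded solution of a linear oblique problem. By the Schauder estimates, a subsequence converges in $C^2$ to a solution $\dot\psi$ of the linearized problem. In the original variables this says that $w=-\partial_dU\cdot\dot\psi(x',U(x))$ solves \eqref{eq:jac}. Because the convergence is uniform up to the boundary, $w\not\equiv0$. This contradicts integrability through rotations.
\end{proof}

\end{document}
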